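# A binomial-theorem proof of the conditional SAGE Positivstellensatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dressler and Murray proved a Positivstellensatz for signomials with real exponents by reducing it to the Dickinson–Povh extension of Pólya's theorem. We give a one-page proof that uses only the binomial theorem and compactness. The certificate is explicit, and the convexity hypothesis is not needed. The same estimates give a degree bound.

## 1. Introduction

Fix a finite set $A\subset\mathbb R^n$ containing $0$, and put

$$
\mathrm e^\alpha(x)=\exp\langle\alpha,x\rangle,\qquad s=\sum_{\alpha\in A}\mathrm e^\alpha .
$$

Let $A_d$ be the set of sums of $d$ elements of $A$, with repetition allowed. Let $R_d$ be the real span of $\{\mathrm e^\beta:\beta\in A_d\}$. Then $R_d\subset R_{d+1}$ and $R_dR_{d'}\subset R_{d+d'}$. The union $R=\bigcup_dR_d$ is the *signomial ring*, written $\mathbb R[\mathcal A]$ in [4].

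A *posynomial* is a signomial whose coefficients are all nonnegative. Sums and products of posynomials are posynomials. For $X\subset\mathbb R^n$, a signomial is *$X$-SAGE* if it is a finite sum of signomials, each nonnegative on $X$ and each with at most one negative coefficient.

**Theorem 1.** *Let $X\subset\mathbb R^n$ be compact and let $G\subset R$ be finite. Suppose that $f\in R$ is positive on*

$$
K=\{x\in X: g(x)\ge0\text{ for all }g\in G\}.
$$

*Then there are $r\in\mathbb N$, an $X$-SAGE signomial $\sigma\in R$, and posynomials $\lambda_g\in R$ such that*

$$
s^rf=\sigma+\sum_{g\in G}\lambda_g\,g. \tag{1}
$$

For convex $X$, this is the main theorem of Dressler and Murray [4, Theorem 4.1].

### Previous results

Chandrasekaran and Shah [2] introduced SAGE certificates and proved Positivstellensätze for them with rational exponents. The conditional version, $X$-SAGE, is due to Murray, Chandrasekaran and Wierman [7]. Wang, Jaini, Yu and Poupart [11] proved Theorem 1 when $X$ is convex, $A\subset\mathbb Q^n$, $f\in R_1$ and $G=\emptyset$. Dressler and Murray removed the last three restrictions.

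The proof in [4] is the only earlier proof of the full statement that I know. It has four stages:

1. Lift the signomials to homogeneous polynomials in $|A|$ variables.
2. Use rational supporting half-spaces to describe the lift of $X$ by countably many two-term inequalities.
3. Pass to a finite subsystem by a theorem of Dickinson and Povh [3].
4. Apply the Dickinson–Povh Positivstellensatz [3], which extends Pólya's theorem, and translate back.

The proof of the special case in [11], including its December 2026 revision, follows the same route.

### What is new

Section 2 proves Theorem 1 without any of these stages. It uses no other Positivstellensatz, no separation or approximation theorem, and no information about relations among the exponents.

The idea is to write a signomial that is positive on $X$ as $P-Q$, where $P$ and $Q$ are posynomials and $P+Q$ is a power of $s$. In the binomial expansion of $(P+Q)^{N-1}(P-Q)$, the negative part is exponentially smaller on $X$ than the positive part. It also has only polynomially many monomials. So each negative monomial is dominated by an equal share of the positive part.

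The proof removes the convexity assumption and gives the multipliers in closed form. Sections 3 and 4 are supplements and are not needed for Theorem 1. Section 3 bounds $r$, for which [4] gives no bound. Section 4 gives short proofs of the two other principal theorems of [4].

The individual tools are familiar. The penalty $t(1-t)^k$ used for the constraints is a variant of a device of Schweighofer [9, Lemma 8]; see also Averkov [1]. Identity (2) below says that Bernstein polynomials reproduce linear functions, and Schmüdgen and Schötz use its quadratic analogue in [8, Lemma 3.1]. Estimate (3) is the usual Chernoff bound for a majority vote. Absorbing a subexponential loss by taking high powers is also standard; compare [5]. The new point is that these tools produce a SAGE decomposition directly.

## 2. Proof of Theorem 1

We use two immediate facts.

* **(a)** $|A_d|\le(d+1)^{|A|}$, because each element of $A$ occurs between $0$ and $d$ times in a sum of length $d$.
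* **(b)** If $h\in R_d$, then $s^d\pm ch$ are posynomials for all small $c>0$, because every $\mathrm e^\beta$ with $\beta\in A_d$ has a positive coefficient in $s^d$.

**Lemma 2.** *If $U,V\in R_d$ are posynomials and $U\ge|A_d|\,V$ on $X$, then $U-V$ is $X$-SAGE.*

*Proof.* Write $V=\sum_{\beta\in A_d}c_\beta\mathrm e^\beta$. Then

$$
U-V=\sum_{\beta\in A_d}\Big(\frac{U}{|A_d|}-c_\beta\mathrm e^\beta\Big).
$$

Each summand has at most one negative coefficient. It is nonnegative on $X$ because $c_\beta\mathrm e^\beta\le V$. ∎

**Lemma 3.** *If $h\in R_d$ is positive on the compact set $X$, then $s^{d(N-1)}h$ is $X$-SAGE for all large $N$.*

*Proof.* Put $S=s^d$. By (b), after multiplying $h$ by a positive constant we may assume that

$$
P=\tfrac12(S+h)\qquad\text{and}\qquad Q=\tfrac12(S-h)
$$

are posynomials. Since $\binom{N-1}{i}-\binom{N-1}{i-1}=\big(1-\frac{2i}N\big)\binom Ni$, the binomial theorem gives

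$$
S^{N-1}h=(P+Q)^{N-1}(P-Q)=\sum_{i=0}^N\Big(1-\frac{2i}N\Big)\binom Ni P^{N-i}Q^i=U-V. \tag{2}
$$

Here $U$ collects the terms with $i\le N/2$, and $-V$ collects those with $i>N/2$. Both $U$ and $V$ are posynomials in $R_{dN}$.

Wherever $h\ge0$ we have $0\le Q\le P$, and hence $P^{N-i}Q^i\le(PQ)^{N/2}$ for $i>N/2$. Also $|1-2i/N|\le1$, and the binomial coefficients sum to $2^N$. So at such points

$$
V\le 2^N(PQ)^{N/2}=(S^2-h^2)^{N/2}. \tag{3}
$$

By compactness, $h\ge\delta S$ on $X$ for some $\delta\in(0,1)$. Therefore, on $X$,

$$
U\ge S^{N-1}h\ge\delta S^N\qquad\text{and}\qquad V\le(1-\delta^2)^{N/2}S^N .
$$

By (a), $|A_{dN}|\,(1-\delta^2)^{N/2}\le\delta$ for all large $N$. For these $N$, Lemma 2 shows that $U-V$ is $X$-SAGE. ∎

*Proof of Theorem 1.* Choose $d$ with $\{f\}\cup G\subset R_d$, and put $S=s^d$. Multiplying the constraints by a positive constant changes neither $K$ nor the assertion. So by (b) we may assume that every $S-g$ is a posynomial. In particular, $t_g:=g/S\le1$. For $k\ge1$ define the continuous function

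$$
\varphi_k=\frac fS-\sum_{g\in G}t_g(1-t_g)^k .
$$

For a real number $t\le1$, the sequence $t(1-t)^k$ is nonincreasing in $k$, because

$$
t(1-t)^k-t(1-t)^{k+1}=t^2(1-t)^k\ge0 .
$$

Its limit is $0$ if $t\ge0$ and $-\infty$ if $t<0$. Hence $\varphi_k$ increases pointwise to $f/S>0$ on $K$, and to $+\infty$ on $X\setminus K$. The open sets $\{\varphi_k>0\}$ therefore increase and cover $X$. By compactness, one of them contains $X$.

For that $k$, the signomial

$$
h=S^{k+1}\varphi_k=S^kf-\sum_{g\in G}(S-g)^kg\ \in R
$$

is positive on $X$. By Lemma 3, $s^qh$ is $X$-SAGE for some $q\in\mathbb N$. Thus

$$
s^{q+dk}f=s^qh+\sum_{g\in G}s^q(S-g)^k\,g .
$$

This is (1), with $\sigma=s^qh$ and the posynomials $\lambda_g=s^q(S-g)^k$. ∎

**Remark (matching degrees).** The hierarchy of lower bounds in [4, Definition 5.1] restricts the supports of the multipliers. The same proof meets this restriction. Suppose $f\in R_{d_f}$ and $g\in R_{d_g}$, and scale each $g$ so that $s^{d_g}-g$ is a posynomial. Define $\varphi_k$ using $f/s^{d_f}$ and $t_g=g/s^{d_g}$. As before, $\varphi_k>0$ on $X$ for some $k$. For large $D$ we have $s^D\varphi_k\in R_D$, so Lemma 3 makes $s^L\varphi_k$ an $X$-SAGE signomial for some $L\ge D$. This gives (1) with

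$$
r=L-d_f,\qquad \lambda_g=s^{L-(k+1)d_g}(s^{d_g}-g)^k\in R_{L-d_g},
$$

which is admissible at level $L$ of that hierarchy.

**Remark (convexity).** The argument in [4] happens to produce SAGE summands with at most two terms, although this is not part of its theorem. Our summands have more terms. This is unavoidable for general compact $X$, because a two-term signomial that is nonnegative on $X$ is also nonnegative on the convex hull of $X$.

## 3. A degree bound

Applying (2) to $f$ and to each constraint separately makes Theorem 1 quantitative.

Keep the hypotheses of Theorem 1. Let $m=|G|$, choose $d\ge1$ with $\{f\}\cup G\subset R_d$, and put $S=s^d$. Scale the data so that $S\pm p$ are posynomials for every $p\in\{f\}\cup G$, and put $t_p=p/S\in[-1,1]$.

The maximum of $t_f$ and the functions $-t_g$ is continuous and positive on $X$. So there is an integer $\ell\ge1$ such that, at every point of $X$,

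$$
t_f\ge1/\ell\qquad\text{or}\qquad t_g\le-1/\ell\ \text{ for some }g\in G. \tag{4}
$$

**Theorem 4.** *Let $j$ be a positive integer with*

$$
2^j\ge\ell\,(m+1)\,(12d\ell^2j+1)^{|A|}.
$$

*Put $k=3\ell j$ and $N=9\ell^2j$. Then*

$$
\sigma=S^{N-1}\Big(S^kf-4^{-j}\sum_{g\in G}(S-g)^kg\Big)
$$

*is $X$-SAGE. Hence (1) holds with $r=d(N+k-1)<12d\ell^2j$. For fixed $|A|$, $d$ and $m$, one can take $r=O(\ell^2\log\ell)$ as $\ell\to\infty$.*

*Proof.* For $p\in\{f\}\cup G$, write $S^{N-1}p=U_p-V_p$ as in (2); that identity does not require $p$ to be positive. Put $u_p=U_p/S^N$ and $v_p=V_p/S^N$. By (2), $0\le u_p,v_p\le1$ and $u_p-v_p=t_p$. Estimate (3), and the same estimate with $P$ and $Q$ exchanged, give

$$
v_p\le\exp(-Nt_p^2/2)\ \text{ where }t_p\ge0,\qquad
u_p\le\exp(-Nt_p^2/2)\ \text{ where }t_p\le0 .
$$

It follows that $(1-t_g)^ku_g\le2^j$ everywhere. Indeed, the left side is at most $1$ where $t_g\ge0$. Where $t_g<0$, it is at most

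$$
\exp\big(k|t_g|-Nt_g^2/2\big)\le\exp\big(k^2/(2N)\big)=\exp(j/2)\le 2^j.
$$

Now $\sigma=U-V$, where

$$
U=S^kU_f+4^{-j}\sum_g(S-g)^kV_g,\qquad
V=S^kV_f+4^{-j}\sum_g(S-g)^kU_g
$$

are posynomials in $R_{d(N+k)}$. Put $u=U/S^{N+k}$ and $v=V/S^{N+k}$. The preceding bound gives $v\le v_f+m2^{-j}$. At a point of $X$, consider the two cases of (4).

* Suppose $t_f\ge1/\ell$. Then $u_f\ge1/\ell$ and $v_f\le\exp(-9j/2)\le2^{-j}$. So $u\ge1/\ell$ and $v\le(m+1)2^{-j}$.
* Suppose $t_g\le-1/\ell$ for some $g$. Then $v_g\ge1/\ell$ and $(1-t_g)^k\ge(1+1/\ell)^{3\ell j}\ge8^j$. So $u\ge2^j/\ell$ and $v\le m+1$.

In both cases,

$$
U\ge\frac{2^j}{\ell(m+1)}\,V\ge|A_{d(N+k)}|\,V,
$$

where the last step uses (a), the bound $N+k\le12\ell^2j$, and the choice of $j$. By Lemma 2, $\sigma$ is $X$-SAGE. Finally, for fixed $|A|$, $d$ and $m$, the condition on $j$ holds for some $j=O(\log\ell)$. ∎

For example, let $G=\emptyset$, and fix a nonempty compact $X$ and any $f\in R$. Apply Theorem 4 to a fixed positive multiple of $f-\min_Xf+\varepsilon$, with $\ell=O(1/\varepsilon)$. It shows that $r=O(\varepsilon^{-2}\log(1/\varepsilon))$ suffices to certify the lower bound $\min_Xf-\varepsilon$ as $\varepsilon\to0$.

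## 4. Outer approximations and upper bounds

The other two principal results of [4] are Theorems 6.2 and 7.1. They are proved there using a Riesz–Haviland theorem, moment determinacy and conic duality. Both follow directly from the behaviour of $t(1-t)^k$. The use of densities that are polynomials in $f$ goes back to Lasserre [6]; see also [10].

**Proposition 5.** *Let $\mu$ be a finite Borel measure on $\mathbb R^n$ with nonempty compact support $K$. Let $C_1,C_2,\ldots\subset R$ be cones of signomials that are nonnegative on $K$. Suppose their union contains every element of $R$ that is positive on $K$. Then, for every $f\in R$:*

1. *$f\ge0$ on $K$ if and only if $\int f\psi\,d\mu\ge0$ for all $d$ and all $\psi\in C_d$.*
2. *If $C_d\subset C_{d+1}$ for all $d$, then the values*
$$
\theta_d=\inf\Big\{\int f\psi\,d\mu:\ \psi\in C_d,\ \int\psi\,d\mu=1\Big\}
$$
*are nonincreasing and converge to $\min_Kf$.*

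*Proof.* In part 1, "only if" is clear. Suppose that $f$ is negative somewhere on $K$, and scale $f$ so that $f<1$ on $K$. Each $\psi_k=(1-f)^k$ is positive on $K$, so it lies in some $C_d$. On $K$, the functions $f\psi_k$ are at most $1$ and are nonincreasing in $k$. They tend to $-\infty$ on the open set $\{f<0\}$, which meets the support of $\mu$ and so has positive measure. By monotone convergence, $\int f\psi_k\,d\mu\to-\infty$. This proves part 1.

In part 2, the $\theta_d$ are clearly nonincreasing and at least $\min_Kf$. Let $\gamma>\min_Kf$. The argument above, applied to $f-\gamma$, gives $\psi\in R$ that is positive on $K$ and satisfies $\int(f-\gamma)\psi\,d\mu<0$. Normalize it so that $\int\psi\,d\mu=1$. Then $\psi\in C_d$ for some $d$, and $\theta_d<\gamma$. ∎

Part 1 is [4, Theorem 6.2] with its dual-cone condition written out, and part 2 is [4, Theorem 7.1]. The assumption made there that $A$ spans $\mathbb R^n$ is not needed.
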